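\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{para}[equation]{}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Ps}{\mathcal{P}}
\newcommand{\Cat}{\mathcal{C}at}
\newcommand{\Hom}{\mathcal{H}om}
\newcommand{\El}{\mathcal{E}l}
\newcommand{\cart}{\mathscr{C}}
\newcommand{\Cones}{\mathit{Cones}}
\newcommand{\eps}{\varepsilon}
\newcommand{\To}{\Rightarrow}

\begin{document}
\title{A short proof of the characterization of flat pseudofunctors}
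\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Descotte, Dubuc and Szyld proved that three conditions on a $\Cat$-valued pseudofunctor are equivalent: being flat, having a $\sigma$-cofiltered $2$-category of elements, and being a $\sigma$-filtered $\sigma$-bicolimit of representables. The hard ingredient is the commutation of $\sigma$-filtered $\sigma$-colimits with finite weighted bilimits, which they derive in a separate paper from an explicit construction of these colimits.

We prove the whole theorem, commutation included, using $\sigma$-colimits only through their universal property. The proof rests on one observation: \emph{a $\sigma$-filtered $\sigma$-colimit is an ordinary directed colimit whose coprojections factor, up to isomorphism, through objects of the given diagram.}
\end{abstract}

\subsection*{Introduction}

Let $\A$ be a small $2$-category; all colimits in this paper are small as well. A set-valued functor is called flat if its left Kan extension to presheaves preserves finite limits. Classically, this amounts to having a cofiltered category of elements, and also to being a filtered colimit of representables. Descotte, Dubuc and Szyld \cite{DDS} found the corresponding theorem for a pseudofunctor $P:\A\to\Cat$. Finite limits become finite weighted bilimits. Colimits become \emph{$\sigma$-colimits}, a notion that goes back to Gray \cite{Gray}: they are universal among the lax cones whose $2$-cells are invertible over a chosen class $\Sigma$ of arrows. Our purpose is to give a simpler proof of their theorem.

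The difficult implication says that a $\sigma$-filtered $\sigma$-colimit of representables is flat. In \cite{DDS} it is deduced from the commutation theorem of the companion paper \cite{DDS2}. There the colimit is built from premorphisms modulo homotopy, extending a construction of Dubuc and Street \cite{DS}. One must define composition, verify the category axioms and the universal property, and then move finitely many homotopy equations into a single category of the diagram. Di Liberti and Osmond \cite[Corollary 2.2.8]{DLO} later showed, by a cofinality argument, that $\sigma$-filtered $\sigma$-bicolimits are bifiltered bicolimits. This leaves the commutation theorem for the latter, which is proved in \cite{Can} from the construction of \cite{DS}. The proof in \cite{Dup}, for ordinary index categories, also uses an explicit description of the colimit, and in \cite{BPS} such a description is obtained from a calculus of fractions.

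We never describe the arrows of a $\sigma$-colimit. Let $L$ be the $\sigma$-colimit of a diagram $F$ indexed by $\I$. For a finite set $S$ of cells of $\I$, let $L_S$ be the object presented by those generators and relations of $L$ that involve only $S$. Then $L$ is the strict directed colimit of the $L_S$, and we show in Proposition \ref{factor}:

\vspace{1ex}

\emph{If $\I$ is $\sigma$-filtered, each coprojection $L_S\to L$ is isomorphic to a composite $L_S\to Fk\to L$.}

\vspace{1ex}

The verification is a single equation. No compatibility is required between the factorizations chosen for different $S$, so no coherence problem arises. The theorem then follows in three steps.

\vspace{1ex}

\noindent
1. An object, an arrow or an equation in a finite limit involves finitely many data. It therefore comes from some $L_S$, and can be moved to $Fk$. This proves the commutation theorem for all finite weights at once (Theorem \ref{exact}).

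\vspace{1ex}

\noindent
2. The axioms of $\sigma$-cofilteredness for the $2$-category of elements $\El_P$ say that cones of five finite shapes lift from $P$ to a representable (Proposition \ref{lifting}). In this form they follow directly from flatness, and they are visibly invariant under equivalence, so that pseudofunctors need no separate treatment.

\vspace{1ex}

\noindent
3. Every $2$-functor $P$ is equivalent to a $\sigma$-colimit of representables indexed by $\El_P^{op}$ (Proposition \ref{canonical}). Here we follow Street \cite{S1} and \cite[\S\,2.4]{DDS}.

\vspace{1ex}

We obtain in Theorem \ref{main} the equivalence, for any pseudofunctor $P:\A\to\Cat$, of the conditions

\noindent (i) $\El_P$ is $\sigma$-cofiltered with respect to its cocartesian arrows,

\noindent (ii) $P$ is a $\sigma$-filtered $\sigma$-bicolimit of representable $2$-functors,

\noindent (iii) $P$ is flat,

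\noindent and, when $\A$ has finite weighted bilimits,

\noindent (iv) $P$ is left exact.

\vspace{1ex}

Together with the sharper form of (ii) for $2$-functors, which we also prove, this is the content of \cite[4.2.7, 4.2.9, A.6, A.7]{DDS}. We take the definitions from \cite{DDS}, but assume no result of \cite{DDS} or \cite{DDS2}. We use only the Yoneda lemma and the general facts on limits stated in \S\,\ref{terminology} and \S\,\ref{flat}. Besides the construction in \cite{DDS2}, the proof dispenses with $\sigma$-ends, $\sigma$-cofinal $2$-functors, the general theorem on pointwise $\sigma$-limits, and Gray's construction of $\sigma$-colimits of categories.

Some of the ideas have older sources. The reduction of filtered colimits to directed ones by means of finite subdiagrams is due to Deligne \cite[I, 8.1.6]{SGA4}, and Lurie uses it to prove commutation with finite limits for $\infty$-categories \cite[\S\S\,5.3.1, 5.3.3]{Lurie}. These arguments construct a cofinal functor, which we do not need. Factoring maps out of finitely presented objects is the idea behind Lazard's theorem on flat modules \cite{Lazard}. Step 2 adapts a familiar argument, see \cite[6.6]{K3} and \cite[\S\,3]{LT}, and its five shapes are the ones used in \cite[\S\,3.2]{DDS}. What we believe to be new is the factorization above, and the proof of step 1 that it gives.

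\subsection*{Organization of the paper}

Section \ref{prelim} collects notation and the standard facts that we use. In Section \ref{colimits} we write a $\sigma$-colimit as a directed colimit, and a $2$-functor as a $\sigma$-colimit of representables. Section \ref{filtered} contains the factorization (\S\,\ref{sub:factor}), the commutation theorem (\S\,\ref{sub:exact}) and the lifting property (\S\,\ref{sub:lifting}). In Section \ref{flatmain} we recall the definition of flatness and prove the main theorem.

\section{Preliminaries}\label{prelim}

\subsection{Basic terminology}\label{terminology}

\begin{enumerate}
\item Vertical composition of $2$-cells and composition inside a category are written $\circ$. Horizontal composition is written by juxtaposition. The signs $\cong$ and $\approx$ stand for isomorphism and equivalence. In $\A^{op}$ the arrows are reversed and the $2$-cells are not.

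\item We write $[\A,\Cat]$ for the $2$-category of pseudofunctors, pseudonatural transformations and modifications, and call its equivalences \emph{pseudo-equivalences}. They are the transformations whose components are equivalences. The $2$-functors span a full sub-$2$-category $\Hom_p(\A,\Cat)$, and keeping only the $2$-natural transformations gives $\Hom_s(\A,\Cat)$.

\item For a $\Cat$-valued pseudofunctor $P$ we abbreviate $Pf(x)$, $Pf(\varphi)$ and $(P\gamma)_x$ to $fx$, $f\varphi$ and $\gamma x$. All the composition constraints $g(fx)\to(gf)x$ are denoted $m$. A pseudonatural transformation $\eta:P\To Q$ has structural isomorphisms $(\eta_f)_x:f(\eta_Ax)\to\eta_B(fx)$ for $f:A\to B$, natural in $x$. When $P$ and $Q$ are $2$-functors, its axioms are

\begin{tabular}{ll}
\textbf{N0.} & $(\eta_{id})_x=id$,\\
\textbf{N1.} & $(\eta_{gf})_x=(\eta_g)_{fx}\circ g(\eta_f)_x$,\\
\textbf{N2.} & $\eta_B(\gamma x)\circ(\eta_f)_x=(\eta_g)_x\circ\gamma(\eta_Ax)$ for $\gamma:f\To g$.
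\end{tabular}

\item\label{yoneda} \emph{The Yoneda lemma} \cite[(1.9)]{S2}. For a pseudofunctor $Q:\A\to\Cat$, consider the $2$-functor $\widetilde Q$ with $\widetilde QA=[\A,\Cat](\A(A,-),Q)$. The formulas
\[
\eps_A(\psi)=\psi_A(id_A),\qquad(\eps_f)_\psi=(\psi_f)_{id_A}
\]
define a pseudo-equivalence $\eps:\widetilde Q\To Q$, pseudonatural in $Q$. A pseudo-inverse of $\eps_A$ sends $z\in QA$ to the transformation $\hat z:\A(A,-)\To Q$, $e\mapsto ez$, whose structural isomorphisms are the constraints $m$. Smallness of $\A$ serves only to make $\widetilde QA$ small. In particular, every $\Cat$-valued pseudofunctor on a small $2$-category is pseudo-equivalent to a $2$-functor.

\item\label{cones} A \emph{weight} is a $2$-functor $W:\D\to\Cat$ with $\D$ small. It is \emph{finite} if $\D$ has finitely many objects, arrows and $2$-cells, and each category $Wd$ is finite. Put $\{W,G\}=[\D,\Cat](W,G)$. A \emph{$W$-cone} with vertex $B$ for a pseudofunctor $X:\D\to\E$ is an object $\xi$ of $\{W,\E(B,X-)\}$. For each pseudofunctor $T:\E\to\Cat$ it gives a comparison functor
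\[
c_T:TB\longrightarrow\{W,TX\},\qquad b\longmapsto(\hat bX)\,\xi .
\]
We say that $T$ is \emph{exact at $\xi$} if $c_T$ is an equivalence. This is invariant under pseudo-equivalence, because $\eta\,\hat b\cong\widehat{\eta_Bb}$, naturally in $b$, for any $\eta:T\To T'$.

The cone $\xi$ is a \emph{bilimit} if every $\E(E,-)$ is exact at $\xi$. In that case, $T$ is exact at $\xi$ precisely when it preserves this bilimit. If $\E$ has all bilimits with finite weights and $T$ preserves them, $T$ is \emph{left exact}.

\item\label{directed} A $2$-category is \emph{cocomplete} if it has all strict weighted colimits. These include coproducts, coinserters, coinverters and coequifiers \cite[\S\,4]{K2}, and \emph{directed colimits}, by which we mean strict conical colimits over directed posets. The $2$-category $\Cat$ is cocomplete. So is $\Hom_s(\E,\Cat)$ for small $\E$, with colimits computed pointwise \cite[\S\,3.3]{K1}.

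Directed colimits in $\Cat$ are computed on the sets of objects and of arrows. Thus finitely many objects and arrows of the colimit come from a single stage, and finitely many equations between them hold at some later stage.
\end{enumerate}

\subsection{The $2$-category of elements}

\begin{definition}\label{elements}
Let $P:\A\to\Cat$ be a pseudofunctor. The objects of $\El_P$ are the pairs $(x,A)$ with $x\in PA$. An arrow $(f,\varphi):(x,A)\to(y,B)$ consists of $f:A\to B$ and $\varphi:fx\to y$. A $2$-cell $(f,\varphi)\To(g,\psi)$ is a $2$-cell $\gamma:f\To g$ of $\A$ such that $\psi\circ\gamma x=\varphi$. Arrows compose by
\[
(g,\psi)(f,\varphi)=(gf,\ \psi\circ g\varphi\circ m^{-1}),
\]
identities are given by the unit constraints of $P$, and $2$-cells compose as in $\A$. The arrow $(f,\varphi)$ is \emph{cocartesian} if $\varphi$ is invertible, and $\cart_P$ denotes the class of these arrows.
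\end{definition}

A $2$-cell of $\El_P$ is invertible if and only if it is invertible in $\A$.

\section{$\sigma$-colimits}\label{colimits}

From now on $\I$ is a small $2$-category, and $\Sigma$ is a class of arrows of $\I$ that contains the identities and is closed under composition.

\subsection{$\sigma$-cones and their finite parts}

A \emph{fragment} of $\I$ is a set $S$ of objects, arrows and $2$-cells that contains the source and the target of each of its arrows and $2$-cells. It need not be closed under composition. Hence every finite set of cells lies in a finite fragment, and the finite fragments form a directed poset under inclusion.

\begin{definition}\label{Scone}
Let $F:\I\to\K$ be a $2$-functor and $S$ a fragment. An \emph{$S$-cone} for $F$ with vertex $E$ consists of arrows $\theta_i:Fi\to E$ for $i\in S$, and $2$-cells $\theta_u:\theta_jFu\To\theta_i$ for $u:i\to j$ in $S$, invertible when $u\in\Sigma$, such that

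\smallskip
\begin{tabular}{lll}
\textup{\textbf{C0.}} & $\theta_{id_i}=id$ & if $id_i\in S$,\\
\textup{\textbf{C1.}} & $\theta_{vu}=\theta_u\circ\theta_vFu$ & if $u,\,v,\,vu\in S$,\\
\textup{\textbf{C2.}} & $\theta_u=\theta_v\circ\theta_jF\gamma$ & if $\gamma:u\To v:i\to j$ is in $S$.
\end{tabular}
\smallskip

\noindent A morphism $\theta\to\theta'$ is a family of $2$-cells $\rho_i:\theta_i\To\theta'_i$ such that $\rho_i\circ\theta_u=\theta'_u\circ\rho_jFu$ for all $u:i\to j$ in $S$. This defines a category $\Cones_S(F,E)$.

When $S$ is all of $\I$ we speak of \emph{$\sigma$-cones} and write $\Cones_\sigma(F,E)$. A $\sigma$-cone $\lambda$ with vertex $L$ is a \emph{$\sigma$-colimit} if the induced functors $\K(L,E)\to\Cones_\sigma(F,E)$ are isomorphisms, and a \emph{$\sigma$-bicolimit} if they are equivalences.
\end{definition}

\begin{remark}\label{Gamma}
For a $2$-functor $G:\I^{op}\to\Cat$, let $\Gamma_i\,Gi$ be the category of lax transformations from the constant $2$-functor $\mathbf 1$ to $G$ whose structural cells over $\Sigma$ are invertible, with modifications as arrows. Then $\Cones_\sigma(F,E)=\Gamma_i\,\K(Fi,E)$. Composition with a pseudonatural transformation respects the invertibility condition, so $\Gamma$ is a $2$-functor $\Hom_p(\I^{op},\Cat)\to\Cat$. In particular, it takes pseudo-equivalences to equivalences.
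\end{remark}

\begin{proposition}\label{union}
Let $F:\I\to\K$ be a $2$-functor with $\K$ cocomplete. For each finite fragment $S$, the $2$-functor $\Cones_S(F,-)$ is represented by an object $L_S$. The directed colimit $L$ of the $L_S$ is the vertex of a $\sigma$-colimit $\lambda$ of $F$, and the coprojection $L_S\to L$ classifies the restriction of $\lambda$ to $S$.
\end{proposition}

\begin{proof}
To obtain $L_S$, start from the coproduct of the $Fi$ for $i\in S$. Adjoin each $\theta_u$ by a coinserter, invert it by a coinverter if $u\in\Sigma$, and impose each equation by a coequifier. Restriction of cones gives arrows $L_S\to L_{S'}$ for $S\subseteq S'$. Each datum and each equation in Definition \ref{Scone} involves finitely many cells of $\I$. Therefore
\[
\K(L,E)\cong\varprojlim_S\K(L_S,E)\cong\varprojlim_S\Cones_S(F,E)\cong\Cones_\sigma(F,E),
\]
$2$-naturally in $E$.
\end{proof}

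The construction uses only strict weighted colimits, so $\sigma$-colimits in $\Hom_s(\E,\Cat)$ are computed pointwise.

\subsection{A $2$-functor as a $\sigma$-colimit of representables}

The next lemma is well known. When $\A$ is a category it is Giraud's right adjoint splitting of a fibration \cite{Giraud}.

\begin{lemma}\label{adjoint}
Let $P:\A\to\Cat$ be a $2$-functor and $Q:\A\to\Cat$ a pseudofunctor. Composition with $\eps$ is an isomorphism
\[
\Hom_s(\A,\Cat)(P,\widetilde Q)\cong[\A,\Cat](P,Q).
\]
Hence the inclusion $\Hom_s(\A,\Cat)\to[\A,\Cat]$ is a left $2$-adjoint, and preserves $\sigma$-colimits.
\end{lemma}

\begin{proof}
For $\eta:P\To Q$ put $\eta^\sharp_A(x)=\eta\,\hat x$. This is $2$-natural in $A$, since $\widehat{fx}=\hat xf^*$ and $\widehat{\gamma x}=\hat x\gamma^*$. The formulas for $\eps$ give $\eps\,\eta^\sharp=\eta$, and also $\eps\,\hat\psi=\psi$ for $\psi\in\widetilde QA$. So for a $2$-natural $\phi:P\To\widetilde Q$ we have $(\eps\phi)^\sharp_A(x)=\eps\,\widehat{\phi_Ax}=\phi_Ax$. The same formulas apply to arrows of $PA$ and to modifications.
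\end{proof}

\begin{proposition}[cf.\ {\cite[p.~180]{S1}, \cite[\S\,2.4]{DDS}}]\label{canonical}
Let $P:\A\to\Cat$ be a $2$-functor. The diagram $(x,A)\mapsto\A(A,-)$, indexed by $(\El_P^{op},\cart_P)$, has a $\sigma$-colimit $L$ in $\Hom_p(\A,\Cat)$, and $P\approx L$.
\end{proposition}

\begin{proof}
Let $L$ be the $\sigma$-colimit in $\Hom_s(\A,\Cat)$. By Lemma \ref{adjoint} it is also a $\sigma$-colimit in $\Hom_p(\A,\Cat)$. By the strict Yoneda lemma, a $\sigma$-cone in $\Hom_s(\A,\Cat)$ with vertex $R$ consists of objects $\theta_{(x,A)}\in RA$ and arrows $\theta_{(f,\varphi)}:f\theta_{(x,A)}\to\theta_{(y,B)}$, invertible when $\varphi$ is, subject to \textbf{C0}--\textbf{C2}.

A pseudonatural transformation $\eta:P\To R$ gives such a cone by
\[
\theta_{(x,A)}=\eta_Ax,\qquad\theta_{(f,\varphi)}=\eta_B\varphi\circ(\eta_f)_x .
\]
Indeed, \textbf{C0}--\textbf{C2} follow from \textbf{N0}--\textbf{N2} and the naturality of the $\eta_f$. Conversely, given $\theta$, put
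\[
\eta_Ax=\theta_{(x,A)},\qquad\eta_A\varphi=\theta_{(id,\varphi)},\qquad(\eta_f)_x=\theta_{(f,id)} .
\]
Then \textbf{C0} and \textbf{C1} show that $\eta_A$ is a functor and give \textbf{N0} and \textbf{N1}. Naturality of $\eta_f$ is \textbf{C1} applied to $(f,id)(id,\varphi)=(id,f\varphi)(f,id)$, and \textbf{N2} is \textbf{C2} for $\gamma:(f,\gamma x)\To(g,id)$.

The two constructions are inverse to each other because $(f,\varphi)=(id,\varphi)(f,id)$. For the same reason, a family $\theta_{(x,A)}\to\theta'_{(x,A)}$ is a morphism of cones if and only if it is compatible with the arrows $(id,\varphi)$ and $(f,id)$, that is, if and only if it is a modification. Thus $\Hom_s(\A,\Cat)(L,R)\cong[\A,\Cat](P,R)$, $2$-naturally in $R\in\Hom_s(\A,\Cat)$. It follows that
\[
[\A,\Cat](L,Q)\cong\Hom_s(\A,\Cat)(L,\widetilde Q)\cong[\A,\Cat](P,\widetilde Q)\approx[\A,\Cat](P,Q),
\]
pseudonaturally in $Q\in[\A,\Cat]$. The Yoneda lemma gives $P\approx L$.
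\end{proof}

\section{$\sigma$-filtered $2$-categories}\label{filtered}

\subsection{The factorization}\label{sub:factor}

\begin{definition}[{\cite[3.1.2]{DDS}}]
The pair $(\I,\Sigma)$ is \emph{$\sigma$-filtered} if $\I$ has an object and satisfies the following axioms.
\begin{description}
\item[$\sigma$F0.] Any two objects admit arrows in $\Sigma$ to a common object.
\item[$\sigma$F1.] For $u,v:i\to j$ with $v\in\Sigma$, there are $w:j\to k$ in $\Sigma$ and a $2$-cell $wu\To wv$, which can be taken invertible when $u\in\Sigma$.
\item[$\sigma$F2.] For $\alpha,\beta:u\To v:i\to j$ with $v\in\Sigma$, there is $w:j\to k$ in $\Sigma$ with $w\alpha=w\beta$.
\end{description}
It is \emph{$\sigma$-cofiltered} if $(\I^{op},\Sigma)$ is $\sigma$-filtered.
\end{definition}

The argument for the following lemma is the one given for finite $2$-diagrams in \cite[3.1.5]{DDS}.

\begin{lemma}\label{finitecone}
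Let $(\I,\Sigma)$ be $\sigma$-filtered and $S$ a finite fragment. The identity $2$-functor of $\I$ has an $S$-cone $\tau$ with all the arrows $\tau_i$ in $\Sigma$.
\end{lemma}

\begin{proof}
Since $\I$ is nonempty and satisfies $\sigma$\textbf{F0}, there are an object $k$ and arrows $\tau_i:i\to k$ in $\Sigma$ for $i\in S$. We may at any time compose all the data chosen so far with an arrow $k\to k'$ of $\Sigma$. This keeps the $\tau_i$ in $\Sigma$, and preserves equations and invertibility of $2$-cells.

For each $u:i\to j$ in $S$, one such step, given by $\sigma$\textbf{F1}, provides $\tau_u:\tau_ju\To\tau_i$, invertible if $u\in\Sigma$. Each of the finitely many instances of \textbf{C0}--\textbf{C2} is then an equation between parallel $2$-cells whose target is some $\tau_i\in\Sigma$. One more step for each, given by $\sigma$\textbf{F2}, makes it hold.
\end{proof}

\begin{proposition}\label{factor}
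In the situation of Proposition \ref{union}, assume that $(\I,\Sigma)$ is $\sigma$-filtered. For each finite fragment $S$, with coprojection $p:L_S\to L$, there are an object $k\in\I$, arrows
\[
L_S\xrightarrow{\ q\ }Fk\xrightarrow{\ r\ }L,
\]
and an invertible $2$-cell $\rho:rq\To p$.
\end{proposition}

\begin{proof}
Take $\tau$ as in Lemma \ref{finitecone}, with vertex $k$. Let $q$ classify the $S$-cone $F\tau$, and let $r=\lambda_k$. Then $rq$ classifies $\lambda_kF\tau$, and $p$ classifies $\lambda|_S$. The $2$-cells $\lambda_{\tau_i}:\lambda_kF\tau_i\To\lambda_i$ are invertible, since $\tau_i\in\Sigma$. For $u:i\to j$ in $S$, the axioms \textbf{C2} and \textbf{C1} for $\lambda$ give
\[
\lambda_{\tau_i}\circ\lambda_kF\tau_u\;=\;\lambda_{\tau_ju}\;=\;\lambda_u\circ\lambda_{\tau_j}Fu .
\]
So the $\lambda_{\tau_i}$ form an isomorphism of $S$-cones $\lambda_kF\tau\to\lambda|_S$. It corresponds to the required $\rho$.
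\end{proof}

\subsection{Exact $2$-functors}\label{sub:exact}

\begin{theorem}\label{exact}
Let $W:\D\to\Cat$ be a finite weight and $\xi$ a $W$-cone in a small $2$-category $\E$. Let $(\I,\Sigma)$ be $\sigma$-filtered, and let $L$ be the $\sigma$-colimit of a $2$-functor $\I\to\Hom_s(\E,\Cat)$, $i\mapsto T_i$. If every $T_i$ is exact at $\xi$, then so is $L$.
\end{theorem}

\begin{proof}
Let $X$ be the diagram of $\xi$ and $B$ its vertex. Consider the $2$-functors
\[
U,V:\Hom_s(\E,\Cat)\longrightarrow\Cat,\qquad UT=TB,\quad VT=\{W,TX\}.
\]
The object $c_T(b)$ is obtained by letting the arrows and $2$-cells of $\xi$ act on $b$. Hence the comparison functors form a $2$-natural transformation $c:U\To V$.

Both $U$ and $V$ preserve directed colimits. For $U$ this holds because they are computed pointwise. An object of $VT$ is a finite list of objects and arrows of the categories $TXd$, namely the values of its functors $Wd\to TXd$ and the components of its structural isomorphisms and of their inverses, subject to finitely many equations. An arrow of $VT$ has a description of the same kind. So the claim for $V$ follows from \S\,\ref{terminology}, item \ref{directed}.

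By Proposition \ref{union}, any finite set of objects, arrows and equations in $UL$ and $VL$ therefore comes from $UL_S$ and $VL_S$ for some $S$. In each of the three cases below we first choose such an $S$, and then take $p,k,q,r,\rho$ as in Proposition \ref{factor}. We keep the same letters for their images under $U$ and $V$. Thus $c$ commutes with $p$, $q$ and $r$, we have $c(\rho_x)=\rho_{cx}$, and $c:UT_k\to VT_k$ is an equivalence.

\smallskip
\emph{$c_L$ is essentially surjective.} Write a given object of $VL$ as $py$ with $y\in VL_S$. There is $x\in UT_k$ with $cx\cong qy$. Then $c(rx)\cong rqy\cong py$.

\smallskip
\emph{$c_L$ is full.} Write two given objects of $UL$ as $px$ and $px'$, and a given arrow between their images as $pg$, with $g:cx\to cx'$ in $VL_S$. There is $f:qx\to qx'$ in $UT_k$ with $cf=qg$. By naturality of $\rho$,
\[
c\,(\rho_{x'}\circ rf\circ\rho_x^{-1})=\rho_{cx'}\circ rqg\circ\rho_{cx}^{-1}=pg .
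\]

\emph{$c_L$ is faithful.} Write two given parallel arrows of $UL$ with the same image as $pf$ and $pf'$, with $f,f':x\to x'$ in $UL_S$ and $cf=cf'$. Then $cqf=cqf'$, so $qf=qf'$. Hence $pf=\rho_{x'}\circ rqf\circ\rho_x^{-1}=pf'$.
\end{proof}

\begin{remark}
The commutation theorem \cite[3.2]{DDS2} is a special case. Given a $2$-functor $M:\D\times\I\to\Cat$, let $\xi$ be the pointwise pseudolimit of the diagram $d\mapsto M(d,-)$ in $\Hom_s(\I,\Cat)$. Let $\E$ be the full sub-$2$-category on the objects involved, and $T_i$ the evaluation at $i$. Each $c_{T_i}$ is an identity, and $c_L$ is the canonical functor
\[
\sigma\text{-}\mathrm{colim}_i\,\{W,M(-,i)\}\longrightarrow\{W,\sigma\text{-}\mathrm{colim}_i\,M(-,i)\}.
\]
\end{remark}

\subsection{$\sigma$-cofiltered $2$-categories of elements}\label{sub:lifting}

\begin{definition}\label{def:lifts}
Let $W:\D\to\Cat$ be a weight. A pseudofunctor $P:\A\to\Cat$ \emph{lifts $W$-cones} if, for each $2$-functor $X:\D\to\A$, every object of $\{W,PX\}$ is isomorphic to a composite
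\[
W\overset{\zeta}{\Longrightarrow}\A(C,X-)\overset{tX}{\Longrightarrow}PX
\]
for some $C\in\A$, some $W$-cone $\zeta$ and some pseudonatural $t:\A(C,-)\To P$.
\end{definition}

This property is clearly invariant under pseudo-equivalence. By the Yoneda lemma, we can always take $t=\hat z$ with $z\in PC$.

\begin{para}\label{basic}
We call \emph{basic} the five finite weights for (a) terminal objects, (b) binary products, (c) inserters, (d) iso-inserters and (e) equifiers \cite[\S\,4]{K2}. In (a), $\D$ is empty. In (b), it is discrete on two objects, and $W$ is constant at $\mathbf 1$. In (c) and (d), $\D$ is a parallel pair of arrows, which $W$ sends to the functors $0,1$ from $\mathbf 1$ to $\{0\to1\}$ and to $\{0\cong1\}$ respectively. In (e), we add to (c) two $2$-cells from the first arrow to the second, both sent to $0\To1$.

A diagram $X$ in $\A$ then consists of nothing in (a), of objects $A,B$ in (b), of arrows $f,g:A\to B$ in (c) and (d), and of $2$-cells $\alpha,\beta:f\To g$ in (e). For any pseudofunctor $Q:\A\to\Cat$, the category $\{W,QX\}$ is equivalent to:
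\begin{itemize}
\item[(a)] the category $\mathbf 1$;
\item[(b)] the product $QA\times QB$;
\item[(c)] the category of pairs $(x\in QA,\ \gamma:fx\to gx)$, where an arrow $(x',\gamma')\to(x,\gamma)$ is a $\chi:x'\to x$ with $g\chi\circ\gamma'=\gamma\circ f\chi$;
\item[(d)] the full subcategory of the previous one where $\gamma$ is invertible;
\item[(e)] the full subcategory of $QA$ where $\alpha x=\beta x$.
\end{itemize}
Indeed, the structural cells at identity arrows are forced by the unit axiom, which settles (a) and (b). In (c), an object of $\{W,QX\}$ consists of $x\in QA$, an arrow $\delta:y_0\to y_1$ of $QB$, and isomorphisms $\kappa_0:fx\to y_0$, $\kappa_1:gx\to y_1$. Send it to $(x,\gamma)$ with $\gamma=\kappa_1^{-1}\circ\delta\circ\kappa_0$. This is surjective on objects. It is fully faithful because the components of a modification at $y_0$ and $y_1$ are determined by its component $\chi$ at $x$, and their compatibility with $\delta$ is the stated equation. In (d), $\delta$ is moreover invertible. In (e), axiom \textbf{N2} adds the condition $\alpha x=\gamma=\beta x$, and the equation for $\chi$ then holds by naturality.
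\end{para}

\begin{proposition}\label{lifting}
For a pseudofunctor $P:\A\to\Cat$, the pair $(\El_P,\cart_P)$ is $\sigma$-cofiltered if and only if $P$ lifts $W$-cones for the five basic weights. In particular, this condition is invariant under pseudo-equivalence.
\end{proposition}

\begin{proof}
Apply \ref{basic} to $Q=\A(C,-)$ and to $Q=P$. In case (c), the cone $\zeta$ corresponds to a pair $(e:C\to A,\ \omega:fe\To ge)$, and $(\hat zX)\zeta$ corresponds to $(ez,\ m^{-1}\circ\omega z\circ m)$. The other cases are read off in the same way, and the lifting properties become the following statements.
\begin{itemize}
\item[(a)] There are $C\in\A$ and $z\in PC$.
\item[(b)] For $x\in PA$ and $y\in PB$, there are $z\in PC$, $e:C\to A$ and $e':C\to B$ with $ez\cong x$ and $e'z\cong y$.
\item[(c)] For $x\in PA$ and $\gamma:fx\to gx$, there are $z\in PC$, $e:C\to A$, $\omega:fe\To ge$ and an isomorphism $\chi:ez\to x$ such that
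\begin{equation}\label{eq:ins}
g\chi\circ m^{-1}\circ\omega z=\gamma\circ f\chi\circ m^{-1}.
\end{equation}
\item[(d)] The same holds with $\gamma$ and $\omega$ invertible.
\item[(e)] For $x\in PA$ with $\alpha x=\beta x$, there are $z\in PC$ and $e:C\to A$ with $ez\cong x$ and $\alpha e=\beta e$.
\end{itemize}
Statement (a) says that $\El_P$ is nonempty, and (b) is $\sigma$\textbf{F0} for $\El_P^{op}$.

Consider parallel arrows $(f,\varphi),(g,\psi):(x,A)\to(y,B)$ with $\psi$ invertible, and put $\gamma=\psi^{-1}\circ\varphi$. Every $\gamma:fx\to gx$ arises in this way, and $\gamma$ is invertible exactly when $(f,\varphi)$ is cocartesian. Composed with $\psi$, equation \eqref{eq:ins} says that $\omega$ is a $2$-cell $(f,\varphi)(e,\chi)\To(g,\psi)(e,\chi)$. So (c) and (d) together are $\sigma$\textbf{F1}. Finally, $\alpha$ and $\beta$ are both $2$-cells $(f,\varphi)\To(g,\psi)$ exactly when $\alpha x=\gamma=\beta x$. So (e) is $\sigma$\textbf{F2}.
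\end{proof}

\begin{proposition}\label{restrict}
Let $\E$ be a $2$-category with finite weighted bilimits, $T:\E\to\Cat$ a left exact pseudofunctor, and $H:\A\to\E$ a $2$-functor which is an equivalence on hom-categories. Assume that for all $B\in\E$ and $b\in TB$ there are $a:HC\to B$ and $z\in THC$ with $b\cong az$. Then $(\El_{TH},\cart_{TH})$ is $\sigma$-cofiltered.
\end{proposition}

\begin{proof}
Let $W:\D\to\Cat$ be a finite weight and $X:\D\to\A$ a $2$-functor. Let $\xi$ be a $W$-weighted bilimit of $HX$, with vertex $B$. Since $T$ is exact at $\xi$, each object of $\{W,THX\}$ is isomorphic to $(\hat bHX)\,\xi$ for some $b\in TB$. Choose $a$ and $z$ with $b\cong az$. The Yoneda lemma gives $\hat b\cong\hat z\,a^*$, so the object is isomorphic to the composite
\[
W\overset{\xi}{\Longrightarrow}\E(B,HX-)\overset{a^*}{\Longrightarrow}\E(HC,HX-)\overset{\hat zHX}{\Longrightarrow}THX .
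\]
Since $\E(HC,H-)\approx\A(C,-)$, it follows that $TH$ lifts $W$-cones. Now apply Proposition \ref{lifting}.
\end{proof}

\section{Flat pseudofunctors and the main theorem}\label{flatmain}

\subsection{Flat pseudofunctors}\label{flat}

Put $\Ps=\Hom_p(\A^{op},\Cat)$, and let $h:\A\to\Ps$, $hA=\A(-,A)$, be the Yoneda embedding. We use the following standard facts, for which see \cite[\S\,1]{S2}, \cite[\S\S\,5,\,6]{K2} and \cite[Chapter 4]{Fiore}. The $2$-category $\Ps$ has weighted bilimits, and the evaluations $F\mapsto FA$ preserve them. The embedding $h$ is an equivalence on hom-categories and preserves the bilimits that exist in $\A$. Finally, $\Cat$ has weighted bicolimits.

The last statement means that for $F\in\Ps$ and $P\in[\A,\Cat]$ there is a category $F\otimes P$, with a pseudonatural transformation $\nu^F:F\To\Cat(P-,F\otimes P)$ that induces the equivalence in
\begin{equation}\label{tensor}
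\Cat(F\otimes P,E)\;\approx\;[\A^{op},\Cat](F,\Cat(P-,E))\;\cong\;[\A,\Cat](P,\Cat(F-,E)).
\end{equation}
The isomorphism on the right exchanges the two arguments of the functors $FA\times PA\to E$. By the Yoneda lemma, $F\otimes P$ is a pseudofunctor of the pair $(F,P)$, in such a way that \eqref{tensor} is pseudonatural in $(F,P,E)$. Taking $F$ or $P$ representable in \eqref{tensor}, we get
\begin{equation}\label{units}
hA\otimes P\approx PA,\qquad F\otimes\A(A,-)\approx FA,
\end{equation}
pseudonaturally in all the variables.

\begin{definition}[{\cite[\S\,4.1]{DDS}}]
The left bi-Kan extension of a pseudofunctor $P:\A\to\Cat$ along $h$ is $P^*=-\otimes P:\Ps\to\Cat$. The pseudofunctor $P$ is \emph{flat} if $P^*$ is left exact.
\end{definition}

The weight $F$ may be replaced here by the pseudo-equivalent $\Ps(h-,F)$, which gives the usual pointwise formula for the extension. Flatness is invariant under pseudo-equivalence, since $P\approx Q$ implies $P^*\approx Q^*$. By \eqref{units}, $P^*h\approx P$, and representable $2$-functors are flat.

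\begin{lemma}[cf.\ {\cite[4.2.5]{DDS}}]\label{cover}
Every object of $P^*F$ is isomorphic to $P^*(a)(z)$ for some $a:hC\To F$ and $z\in P^*hC$.
\end{lemma}

\begin{proof}
Let $j:M\to P^*F$ be the inclusion of the full subcategory of objects with this property. For $y\in FC$ and $x\in PC$, the pseudonaturality of \eqref{tensor} with respect to $\hat y:hC\To F$ gives
\[
\nu^F_C(y)(x)\;\cong\;P^*(\hat y)\big(\nu^{hC}_C(id_C)(x)\big).
\]
So $\nu^F$ takes its values in $M$. By the universal property there is $s:P^*F\to M$ with $js\cong id$. Hence every object of $P^*F$ is isomorphic to an object of $M$.
\end{proof}

\subsection{The main theorem}

\begin{proposition}\label{closure}
Let $(\I,\Sigma)$ be $\sigma$-filtered, and let $P$ be a $\sigma$-bicolimit of a $2$-functor $\I\to[\A,\Cat]$, $i\mapsto P_i$. If every $P_i$ is flat, then so is $P$.
\end{proposition}

\begin{proof}
Let $\xi$ be a bilimit in $\Ps$ with finite weight, and let $\E$ be the full sub-$2$-category of $\Ps$ on its vertex and the objects of its diagram. Since $\I\times\E$ is small, the pseudofunctor $(i,F)\mapsto F\otimes P_i$ on it is pseudo-equivalent to a $2$-functor $(i,F)\mapsto T_iF$ (\S\,\ref{terminology}, item \ref{yoneda}). Each $T_i\approx P_i^*|_\E$ is exact at $\xi$. By Theorem \ref{exact}, so is the $\sigma$-colimit $L$ of the $T_i$ in $\Hom_s(\E,\Cat)$.

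Pseudonaturally in $F\in\E$ and $E\in\Cat$, we have
\begin{align*}
\Cat(LF,E)&\cong\Gamma_i\,\Cat(T_iF,E)&&\text{since $L$ is computed pointwise,}\\
&\approx\Gamma_i\,[\A,\Cat](P_i,\Cat(F-,E))&&\text{by \eqref{tensor} and Remark \ref{Gamma},}\\
&\approx[\A,\Cat](P,\Cat(F-,E))&&\text{since $P$ is the $\sigma$-bicolimit,}\\
&\approx\Cat(P^*F,E)&&\text{by \eqref{tensor}.}
\end{align*}
By the Yoneda lemma $P^*|_\E\approx L$, so $P^*$ is exact at $\xi$.
\end{proof}

\begin{theorem}[Descotte, Dubuc and Szyld]\label{main}
For a pseudofunctor $P:\A\to\Cat$, the following conditions are equivalent.
\begin{itemize}
\item[(i)] The pair $(\El_P,\cart_P)$ is $\sigma$-cofiltered.
\item[(ii)] In $[\A,\Cat]$, $P$ is a $\sigma$-filtered $\sigma$-bicolimit of representable $2$-functors.
\item[(iii)] $P$ is flat.
\end{itemize}
When $P$ is a $2$-functor, we may add to the list:
\begin{itemize}
\item[(ii$'$)] In $\Hom_p(\A,\Cat)$, $P$ is equivalent to a $\sigma$-filtered $\sigma$-colimit of representable $2$-functors.
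\end{itemize}
When $\A$ has finite weighted bilimits, we may add:
\begin{itemize}
\item[(iv)] $P$ is left exact.
\end{itemize}
\end{theorem}

\begin{proof}
Conditions (i)--(iv) are invariant under pseudo-equivalence, the first by Proposition \ref{lifting}. So we may assume that $P$ is a $2$-functor.

(i) $\To$ (ii$'$). This is Proposition \ref{canonical}.

(ii$'$) $\To$ (ii). Every object of $[\A,\Cat]$ is equivalent to an object of the full sub-$2$-category $\Hom_p(\A,\Cat)$. Hence a $\sigma$-colimit in the latter is a $\sigma$-bicolimit in the former.

(ii) $\To$ (iii). Representable $2$-functors are flat, so Proposition \ref{closure} applies.

(iii) $\To$ (i). By Lemma \ref{cover}, Proposition \ref{restrict} applies to $T=P^*$ and $H=h$. So (i) holds for $P^*h$, and therefore for $P\approx P^*h$.

Now let $\A$ have finite weighted bilimits.

(iii) $\To$ (iv). Both $h$ and $P^*$ preserve them, hence so does $P\approx P^*h$.

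(iv) $\To$ (i). Apply Proposition \ref{restrict} to $T=P$ and $H=id_\A$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{SGA4} M.~Artin, A.~Grothendieck, J.-L.~Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas (SGA 4), Tome 1}, Lecture Notes in Mathematics 269, Springer (1972).

\bibitem{BPS} P.~Bustillo Vazquez, D.~Pronk, M.~Szyld, \emph{The three F's for bicategories I: Localization by fractions is exact}, arXiv:2112.00205.

\bibitem{Can} N.~Canevali, \emph{2-filtered bicolimits and finite weighted bilimits commute in Cat}, degree thesis, Universidad de Buenos Aires (2016).

\bibitem{DDS} M.~E.~Descotte, E.~J.~Dubuc, M.~Szyld, \emph{Sigma limits in 2-categories and flat pseudofunctors}, Adv. Math. 333 (2018), arXiv:1610.09429.

\bibitem{DDS2} M.~E.~Descotte, E.~J.~Dubuc, M.~Szyld, \emph{A construction of certain weak colimits and an exactness property of the 2-category of categories}, Theory Appl. Categ. 33 (2018), arXiv:1610.02453.

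\bibitem{DLO} I.~Di Liberti, A.~Osmond, \emph{Bi-accessible and bipresentable 2-categories}, arXiv:2203.07046.

\bibitem{DS} E.~J.~Dubuc, R.~Street, \emph{A construction of 2-filtered bicolimits of categories}, Cah. Topol. G\'eom. Diff\'er. Cat\'eg. 47 (2006), arXiv:math/0605304.

\bibitem{Dup} D.~Dupont, \emph{Interchange of filtered 2-colimits and finite 2-limits}, arXiv:0904.1553.

\bibitem{Fiore} T.~M.~Fiore, \emph{Pseudo limits, biadjoints, and pseudo algebras: categorical foundations of conformal field theory}, Mem. Amer. Math. Soc. 182 (2006), arXiv:math/0408298.

\bibitem{Giraud} J.~Giraud, \emph{Cohomologie non ab\'elienne}, Springer (1971).

\bibitem{Gray} J.~W.~Gray, \emph{Formal category theory: adjointness for 2-categories}, Lecture Notes in Mathematics 391, Springer (1974).

\bibitem{K1} G.~M.~Kelly, \emph{Basic concepts of enriched category theory}, London Math. Soc. Lecture Note Series 64 (1982).

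\bibitem{K3} G.~M.~Kelly, \emph{Structures defined by finite limits in the enriched context, I}, Cah. Topol. G\'eom. Diff\'er. 23 (1982), 3--42.

\bibitem{K2} G.~M.~Kelly, \emph{Elementary observations on 2-categorical limits}, Bull. Austral. Math. Soc. 39 (1989), 301--317.

\bibitem{LT} S.~Lack, G.~Tendas, \emph{Flat vs.\ filtered colimits in the enriched context}, arXiv:2107.08612.

\bibitem{Lazard} D.~Lazard, \emph{Autour de la platitude}, Bull. Soc. Math. France 97 (1969), 81--128.

\bibitem{Lurie} J.~Lurie, \emph{Higher topos theory}, Annals of Mathematics Studies 170, Princeton University Press (2009).

\bibitem{S1} R.~Street, \emph{Limits indexed by category-valued 2-functors}, J. Pure Appl. Algebra 8 (1976), 149--181.

\bibitem{S2} R.~Street, \emph{Fibrations in bicategories}, Cah. Topol. G\'eom. Diff\'er. 21 (1980), 111--160; correction, ibid. 28 (1987), 53--56.

\end{thebibliography}
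\end{document}
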